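# Large deviations of absorption of interacting diffusing particles by multiple absorbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a gas of interacting diffusing particles absorbed by several patches on the surface of a three-dimensional body. Agranov and Meerson found the Gaussian core of the joint distribution of the absorption currents, assuming the additivity principle, and gave a rule for the sign of the covariances. Within the macroscopic fluctuation theory, we go beyond the Gaussian regime in arbitrary geometry. We express the joint cumulant generating function through a regular pair of elliptic equations and prove that the sign rule extends to large deviations. We also prove the additivity principle for a class of positively correlated gases, including the Kipnis–Marchioro–Presutti (KMP) model and the inclusion process, for which the standard convexity criterion fails. For the KMP model a second absorber produces a new effect: the Legendre transform of the single-patch generating function becomes exactly linear at a finite current.

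## I. Introduction

A cell senses its environment by counting the molecules that reach its receptors [1]. When the molecules interact, the counts at different receptors are correlated. The same question of joint current statistics arises in conductors with several terminals [2].

Agranov and Meerson [3] studied this problem with the macroscopic fluctuation theory (MFT) [4]. They assumed that the optimal history is stationary, which is the additivity principle [5], and linearized the MFT equations. They obtained a Gaussian joint distribution and a condition on the transport coefficients that fixes the sign of all cross-covariances.

Beyond the Gaussian regime, most results concern a single current [5–7]. Joint statistics have been computed by circuit theory for fermions [8]. Recently Bodineau and Derrida [9] treated small, well separated reservoirs, assuming additivity. They point out that the precise conditions for additivity with several reservoirs are not known. The standard sufficient condition [10] covers negatively correlated gases and fails for positively correlated ones.

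Our model is that of Ref. [3]. The gas fills the connected exterior of a smooth bounded body and has density $\rho_0$ at infinity. The surface carries absorbing patches $\Omega_1,\dots,\Omega_s$, which have smooth rims and do not touch. The rest of the surface is a reflecting wall. During time $T$, patch $i$ absorbs $N_i=Tn_i$ particles.

The diffusivity $D(\rho)>0$ and the mobility $\sigma(\rho)$ are smooth. The mobility is positive except at $\rho=0$ and at the maximal density, if there is one, where it vanishes. We use

$$
u=\int_0^\rho D\,d\rho,\qquad F(u)=\int_u^{u_{\max}}\frac{2\,dw}{\sigma(w)},\qquad \lambda_c=F(u_0)\in(0,\infty],
\tag{1}
$$

where $u_0=u(\rho_0)$. If the density is unbounded, we assume $u_{\max}=\infty$. From now on $\sigma$ is a function of $u$, and primes denote $d/du$. The rule of Ref. [3] then says that the cross-covariances have the sign of $\sigma''$, provided this sign is constant.

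We seek $\mu(\lambda)=\lim T^{-1}\ln\langle e^{\lambda\cdot N}\rangle$, defined precisely in Sec. II, on the set $\Lambda=\{\lambda:\max_i\lambda_i<\lambda_c\}$. Define $U(v,p)$ and $G(v,p)$ by

$$
\partial_pU=\tfrac12\sigma(U),\qquad U(v,0)=v,\qquad e^{G}=\partial_vU .
\tag{2}
$$

With $u=U(v,p)$, the nonlinear stationary MFT equations become

$$
\nabla^2v+G_v|\nabla v|^2=0,\qquad \nabla^2p+G_p|\nabla p|^2=0,
\tag{3}
$$

where subscripts denote partial derivatives. The boundary values are $(v,p)=(0,\lambda_i)$ on $\Omega_i$ and $(u_0,0)$ at infinity, with zero normal derivatives on the wall. A solution exists for every $\lambda\in\Lambda$. The prediction of the additivity principle is

$$
\mu_{\rm st}(\lambda)=\max_{\text{solutions}}\Big(-\int e^{G}\,\nabla v\cdot\nabla p\;d\mathbf x\Big).
\tag{4}
$$

We prove three results, valid in every geometry. Below, $\vee$ and $\wedge$ denote the componentwise maximum and minimum.

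**Result 1 (sign rule).** Suppose $\tau\sigma''\ge0$, where $\tau=1$ or $\tau=-1$. Then for all $\lambda^a,\lambda^b\in\Lambda$,

$$
\tau\big[\mu_{\rm st}(\lambda^a\vee\lambda^b)+\mu_{\rm st}(\lambda^a\wedge\lambda^b)-\mu_{\rm st}(\lambda^a)-\mu_{\rm st}(\lambda^b)\big]\ge0 .
\tag{5}
$$

The inequality is strict if $\tau\sigma''>0$ and $\lambda^a-\lambda^b$ has components of both signs.

**Result 2 (additivity).** Suppose that one of the following holds:

- **(E)** The gas has a maximal density and $\sigma''\le0$.
- **(K)** $\lambda_c<\infty$ and $F\sigma'$ is nonincreasing.

Then $\mu=\mu_{\rm st}$ on $\Lambda$, and $\mu=\infty$ if some $\lambda_i>\lambda_c$. The maximizing solution is unique, and $\mu$ is continuously differentiable on $\Lambda$.

Class (E) contains the symmetric exclusion process (SSEP). Class (K) contains every mobility $\sigma=a_1u+a_2u^2$ with $a_1\ge0$ and $a_2>0$, hence the KMP model [11] and the symmetric inclusion process. In both classes the Gaussian law of Ref. [3] is replaced by the parametric form

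$$
-\frac1T\ln\mathcal P\simeq\frac12\int\sigma(u)|\nabla p|^2\,d\mathbf x\qquad\text{at}\qquad n=\nabla\mu(\lambda).
\tag{6}
$$

**Result 3 (KMP tail).** For the KMP model with $s\ge2$, the optimal density and all currents remain bounded as $\lambda_1\uparrow\lambda_c$ with $\lambda_2,\dots,\lambda_s<\lambda_c$ fixed. With a single patch, by contrast, the current diverges.

Section II formulates the variational problem and Sec. III treats its stationary solutions. Section IV proves the three results and compares them with earlier work. Section V describes the optimal fields, and Sec. VI discusses what remains open. Technical steps are in the appendices.

## II. Macroscopic fluctuation theory of the joint statistics

Volume integrals extend over the gas. A *profile* is a bounded function with square-integrable gradient that takes constant values, in the Sobolev sense, on each patch and at infinity. A *test function* is a profile whose boundary values all vanish. It obeys $\|g\|_6\le C\|\nabla g\|_2$. Elliptic equations and inequalities are understood weakly against test functions, which includes the condition on the wall. We write $\phi_i$ for the harmonic profile equal to 1 on $\Omega_i$ and to 0 on the other patches and at infinity.

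A *history* is a bounded density and a flux $\mathbf J$ with $\partial_t\rho+\nabla\cdot\mathbf J=0$ and no flux through the wall. We require $u(\cdot,t)$ to be a profile equal to 0 on the patches and $u_0$ at infinity. We also require $\nabla u$ and $\mathbf J$ to be square integrable in space and time, and $\rho-\rho_0$ to be integrable. The MFT weight of a history is $e^{-S}$ [4], with

$$
S=\int_0^Tdt\int\frac{|\mathbf J+\nabla u|^2}{2\sigma(u)}\,d\mathbf x .
\tag{7}
$$

The generating function is the convex function

$$
\mu(\lambda)=\sup_{\rho(\cdot,0)}\ \limsup_{T\to\infty}\ \frac1T\sup_{\text{histories}}\,(\lambda\cdot N-S).
\tag{8}
$$

The outer supremum is over bounded initial densities equal to $\rho_0$ outside a bounded set. Our upper bounds therefore cover the uniform initial state. In lower bounds we disregard the cost of the initial transient, as in Ref. [3].

Upper bounds will come from the following inequality. Let $P(\mathbf x,u)$ be such that $P(\mathbf x,u(\mathbf x,t))$ is a profile equal to $\lambda_i$ on $\Omega_i$ and to 0 at infinity. Put $V(t)=\int d\mathbf x\int_{\rho_0}^{\rho(\mathbf x,t)}P\,d\rho$. Gauss's theorem and the continuity equation give

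$$
\lambda\cdot N=\int_0^Tdt\int\mathbf J\cdot\nabla P\,d\mathbf x+V(0)-V(T).
\tag{9}
$$

Subtracting $S$ and maximizing pointwise over $\mathbf J$, we obtain

$$
\lambda\cdot N-S\le\int_0^TH[u,P]\,dt+V(0)-V(T),
\tag{10}
$$

where

$$
H[u,p]=\int\Big(\tfrac12\sigma(u)|\nabla p|^2-\nabla u\cdot\nabla p\Big)d\mathbf x .
$$

## III. Stationary theory

The critical points of $H$ satisfy

$$
\nabla\cdot\mathbf J=0,\quad \mathbf J=-\nabla u+\sigma\nabla p,\qquad\nabla^2p+\tfrac12\sigma'|\nabla p|^2=0 .
\tag{11}
$$

Their currents are $n_i=\int\mathbf J\cdot\nabla\phi_i$, and $H=\lambda\cdot n-\frac12\int\sigma|\nabla p|^2$.

Substitute $u=U(v,p)$. From Eq. (2),

$$
\nabla u=e^G\nabla v+\tfrac12\sigma\nabla p,\qquad G_p=\tfrac12\sigma'(u),\qquad G_{vp}=\tfrac12\sigma''(u)\,e^G .
\tag{12}
$$

It follows that $H=-\int e^G\nabla v\cdot\nabla p$ and

$$
\nabla\cdot\mathbf J=-e^G\big(\nabla^2v+G_v|\nabla v|^2\big)+\tfrac12\sigma\big(\nabla^2p+G_p|\nabla p|^2\big).
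$$

This gives Eqs. (3). The field $v$ is a function of the usual time-reversed momentum $\int^u2\,dw/\sigma-p$ [4], but it stays finite on the patches. Related variables are known for the SSEP and the KMP model [12].

The function $G$ is smooth for $0\le v\le u_0$ and $p<\lambda_c$. By a stationary solution we mean a pair of profiles that solves Eqs. (3) with values in a compact part of this region. For $\lambda\in\Lambda$, Lemma 1 of Appendix A shows that solutions exist and lie in the rectangle spanned by their boundary values. It also shows that they form a compact set, so the maximum in Eq. (4) is attained.

Let $(u,p)$ be a solution, and let $\tilde u,\tilde p$ be profiles with the same boundary values. Testing Eqs. (11) with $\tilde p-p$ and $\tilde u-u$ gives

$$
H[u,\tilde p]-H[u,p]=\tfrac12\int\sigma(u)|\nabla(\tilde p-p)|^2,
\tag{13}
$$

$$
H[\tilde u,p]-H[u,p]=\tfrac12\int\big[\sigma(\tilde u)-\sigma(u)-\sigma'(u)(\tilde u-u)\big]|\nabla p|^2 .
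\tag{14}
$$

If $\sigma''\le0$, any two solutions $(u,p)$ and $(\tilde u,\tilde p)$ therefore obey $H[u,p]\le H[u,\tilde p]\le H[\tilde u,\tilde p]$. By symmetry, all solutions then have the same value of $H$.

For any gas, $\mu\ge\mu_{\rm st}$. To see this, take the optimal stationary flux and replace $u$ by $u_0+\zeta_R(u-u_0)$. Here $\zeta_R$ is a smooth cutoff equal to 1 for $|\mathbf x|<R$ and to 0 for $|\mathbf x|>2R$. This is an admissible history, and the cutoff changes $S/T$ by an amount that vanishes as $R\to\infty$.

## IV. Absorption statistics

### A. Sign of the correlations

Put $y=\tau v$ and regard $G$ as a function of $(y,p)$. Equations (3) keep their form, and Eq. (12) gives $G_{yp}\ge0$. Define

$$
\mathcal H(y,p)=\tau H=-\int e^G\nabla y\cdot\nabla p,
$$

$$
E_y=\nabla^2y+G_y|\nabla y|^2,\qquad E_p=\nabla^2p+G_p|\nabla p|^2 .
$$

This structure is symmetric under exchange of $y$ and $p$. Call a pair a *subsolution* if $E_y,E_p\ge0$, and a *supersolution* if $E_y,E_p\le0$.

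**Lemma 2.** Above every subsolution, and below every supersolution, there is a solution with the same boundary values and with $\mathcal H$ at least as large.

*Proof.* Let $y$ and $y_1$ have the same boundary values. Then $g=\int_y^{y_1}e^{G(w,p)}dw$ is a test function, and

$$
e^{G(y_1,p)}\nabla y_1-e^{G(y,p)}\nabla y=\nabla g-\nabla p\int_y^{y_1}G_pe^G\,dw .
$$

Consequently,

$$
\mathcal H(y_1,p)-\mathcal H(y,p)=\int g\,E_p(y,p)+\int|\nabla p|^2\int_y^{y_1}\big[G_p(w,p)-G_p(y,p)\big]e^{G(w,p)}\,dw .
\tag{15}
$$

The last term is nonnegative because $G_{yp}\ge0$.

We now use monotone iteration [13]. Choose a constant $\Gamma\ge|G_{yy}|,|G_{pp}|$ on the range of values involved. Given a subsolution $(y,p)$, let $y_1$ solve

$$
\nabla^2y_1+\big[G_y(y,p)+\Gamma(y-y_1)\big]|\nabla y_1|^2=0
\tag{16}
$$

with the same boundary values as $y$. The function $y$ is a subsolution of this scalar equation, so $y_1\ge y$ by Lemma 1(c).

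The bracket in Eq. (16) is then at most $G_y(y_1,p)$, so $E_y(y_1,p)\ge0$. Also $E_p(y_1,p)\ge E_p(y,p)\ge0$. Thus $(y_1,p)$ is again a subsolution. Since $g\ge0$, Eq. (15) shows that $\mathcal H$ has not decreased.

Update $p$ in the same way, and continue alternately. The iterates increase and stay between their boundary values. By Lemma 1(b) their gradients converge in $L^2$ along a subsequence. The terms with $\Gamma$ vanish in the limit, which is the required solution.

For a supersolution the iterates decrease. Both $g$ and $E_p$ in Eq. (15) are then nonpositive, so again $\mathcal H$ does not decrease. ∎

**Lemma 3.** Let $z_a=(y_a,p_a)$ and $z_b=(y_b,p_b)$ be solutions at $\lambda^a$ and $\lambda^b$. Then $z_+=z_a\vee z_b$ is a subsolution, $z_-=z_a\wedge z_b$ is a supersolution, and

$$
\mathcal H(z_+)+\mathcal H(z_-)\ge\mathcal H(z_a)+\mathcal H(z_b).
\tag{17}
$$

*Proof.* Let $\chi$ be $(p_a-p_b)/\delta$ truncated to $[0,1]$, and let $g\ge0$ be a test function. Test the equation for $p_a$ with $g\chi$ and that for $p_b$ with $g(1-\chi)$, and add. Drop the term $\int g\nabla\chi\cdot\nabla(p_a-p_b)\ge0$ and let $\delta\to0$. Since $G_p$ is nondecreasing in $y$, this gives $E_p(z_+)\ge0$. The other three inequalities follow in the same way.

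To prove Eq. (17), put $u_\pm=U(\tau y_\pm,p_\pm)$ and

$$
\tilde u_a=\chi u_++(1-\chi)u_-,\qquad \tilde u_b=(1-\chi)u_++\chi u_- .
$$

All these profiles equal $u_0$ at infinity. They all vanish on the patches, whatever the values of $\lambda_i$, because $U(0,p)=0$. Equation (14) therefore applies:

$$
\mathcal H(z_a)+\mathcal H(z_b)\le\tau H[\tilde u_a,p_a]+\tau H[\tilde u_b,p_b].
$$

On the right, the terms containing $\nabla\chi$ sum to

$$
-\frac1\delta\int_{0<p_a-p_b<\delta}\tau(u_+-u_-)\,|\nabla(p_a-p_b)|^2 .
$$

Since $\tau U(\tau y,p)$ increases with $y$, we have $\tau(u_+-u_-)\ge-C|p_a-p_b|$. This sum is thus at most $C\int_{0<p_a-p_b<\delta}|\nabla(p_a-p_b)|^2$, which tends to zero. The remaining terms converge to $\mathcal H(z_+)+\mathcal H(z_-)$ by dominated convergence. ∎

*Proof of Result 1.* Take maximizing solutions $z_a,z_b$ and apply Lemma 2 to $z_\pm$. We obtain solutions $\hat z_+$ at $\lambda^a\vee\lambda^b$ and $\hat z_-$ at $\lambda^a\wedge\lambda^b$ with

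$$
\mathcal H(\hat z_+)+\mathcal H(\hat z_-)\ge\tau\mu_{\rm st}(\lambda^a)+\tau\mu_{\rm st}(\lambda^b).
$$

For $\tau=1$, each $\mathcal H(\hat z_\pm)$ is at most the corresponding $\mu_{\rm st}$. For $\tau=-1$ it equals the corresponding $-\mu_{\rm st}$, by Sec. III. This proves Eq. (5).

For strictness, let $(y_1,p_1)$ be the pair after the first two updates of $z_+$. The function $p_a$ is a subsolution of the scalar equation for $p_1$. Hence $p_1-p_a\ge0$ is a supersolution of a linear elliptic equation with locally bounded coefficients. It is positive on a patch where $\lambda_i^b>\lambda_i^a$, so it is positive throughout the gas by the strong maximum principle.

Likewise $p_1>p_b$, and hence $p_1>p_+$. Since $y_1$ is not constant, the last term of Eq. (15), with $y$ and $p$ exchanged, is strictly positive. ∎

### B. Optimality of stationary histories

We prove Result 2 by finding a function $P$ for which $H[u,P]$ is bounded by the stationary value for *every* $u$. Appendix B controls the term $V(T)$ in Eq. (10), so that such a bound on $H$ becomes a bound on $\mu$.

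**Class (E).** Take $P=p(\mathbf x)$, where $(u,p)$ is a stationary solution. Equation (14) gives $H[\tilde u,p]\le\mu_{\rm st}$ for all $\tilde u$, so $\mu=\mu_{\rm st}$. This part is essentially the convexity argument of Ref. [10].

Two solutions have the same $p$, by Eq. (13) and the inequalities following Eq. (14). Let $d$ be the difference of their fields $u$, and test $\nabla\cdot\mathbf J=0$ with $g=\min(d^+,\delta)$. This gives

$$
\|\nabla g\|_2\le C\delta\,\big\|\mathbf 1_{\{0<d<\delta\}}\nabla p\big\|_2=o(\delta).
$$

The Sobolev inequality then forces $d\le0$. By symmetry $d=0$.

**Class (K).** Here $P$ must depend on $u$. We will see that a suitable choice makes $H$ concave in a new variable.

First note that $\sigma'>0$. If $\sigma'\le0$ at some point, condition (K) keeps it nonpositive from there on, and $F$ would be infinite.

Fix $c$ with $\max(0,\lambda_1,\dots,\lambda_s)<c<\lambda_c$. For small $\epsilon>0$, let $(v_\epsilon,p_\epsilon)$ be any solution of Eqs. (3) with $v=U(\epsilon,-\lambda_i)$ on $\Omega_i$ and $v=u_0+\epsilon$ at infinity. Then $u_\epsilon=U(v_\epsilon,p_\epsilon)$ equals $\epsilon$ on the patches. Write $H_\epsilon=H[u_\epsilon,p_\epsilon]$.

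We have $F(u_\epsilon)=F(v_\epsilon)-p_\epsilon$ and $F(v_\epsilon)\ge F(u_0+\epsilon)>c$. Therefore

$$
\beta(\mathbf x)=\frac{c-p_\epsilon}{F(u_\epsilon)}
$$

lies in $(0,1)$. Our choice is

$$
P(\mathbf x,u)=c-\beta(\mathbf x)F(u+\epsilon).
\tag{18}
$$

It has the required boundary values, and it equals $p_\epsilon$ when $u+\epsilon=u_\epsilon$. Since $\sigma$ increases, $H[u,P]\le H[\tilde u,P]$ with $\tilde u=u+\epsilon$.

Evaluate $F$ and $\sigma$ at $\tilde u$, and define

$$
M=2\int^{\tilde u}F\,du,\qquad\Sigma=\sigma F^2,\qquad\mathbf k=\frac{\nabla M}{\Sigma}=-\nabla\ln F,\qquad b=\beta(1-\beta).
$$

Then $\nabla P=F(\beta\mathbf k-\nabla\beta)$ and $\nabla\tilde u=\Sigma\mathbf k/(2F)$, so

$$
H[\tilde u,P]=\tfrac12\int\Big(\Sigma|\nabla\beta|^2+(1-2\beta)\nabla\beta\cdot\nabla M-b\Sigma|\mathbf k|^2\Big).
\tag{19}
$$

Let $\mathbf k_\epsilon$ be the value of $\mathbf k$ at $\tilde u=u_\epsilon$. Completing the square gives $H[\tilde u,P]=\mathcal L[M]-\frac12\int b\Sigma|\mathbf k-\mathbf k_\epsilon|^2$, where

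$$
\mathcal L[M]=\tfrac12\int\Big\{\Sigma\,\big(|\nabla\beta|^2+b|\mathbf k_\epsilon|^2\big)+\big[(1-2\beta)\nabla\beta-2b\,\mathbf k_\epsilon\big]\cdot\nabla M\Big\}.
$$

Now $d\Sigma/dM=\frac12F\sigma'-2$. Condition (K) thus says exactly that $\Sigma$ is a concave function of $M$, which makes $\mathcal L$ concave.

At $\tilde u=u_\epsilon$, the functionals $\mathcal L$ and $H[\tilde u,P]$ have the same value and the same first variation. This variation vanishes, because $(u_\epsilon,p_\epsilon)$ is a critical point of $H$ in both arguments. Hence $\mathcal L\le H_\epsilon$, and for every $u$,

$$
H[u,P]\le H_\epsilon-\tfrac12\int b\,\Sigma\,\Big|\nabla\ln\frac{F(u+\epsilon)}{F(u_\epsilon)}\Big|^2 .
\tag{20}
$$

Appendix B now gives $\mu\le H_\epsilon$. By Lemma 1(b), along a sequence $\epsilon\to0$ the solutions converge to a stationary solution $(u_*,p_*)$ of the original problem. Thus

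$$
\mu\le H[u_*,p_*]\le\mu_{\rm st}\le\mu .
$$

If $(u,p)$ is any maximizing solution, Eq. (13) gives $\mu\le H[u,P]$. The integral in Eq. (20) must then tend to zero. In the limit $b\Sigma>0$ inside the gas, so Fatou's lemma shows that $F(u)/F(u_*)$ is constant. The constant is 1 at infinity, so $u=u_*$. Equation (13) then gives $p=p_*$.

**Both classes.** Uniqueness, the continuity of $\mu$ and Lemma 1(b) make the optimal current $n(\lambda)$ continuous. Using the optimal history at $\lambda$ as a competitor at other tilts shows that $n(\lambda)$ is a subgradient of $\mu$. Hence $\mu$ is continuously differentiable, with $\nabla\mu=n$. The divergence beyond $\lambda_c$ is shown in Appendix C. This completes the proof of Result 2. ∎

Let $I(n)=\sup_\lambda[\lambda\cdot n-\mu(\lambda)]$. By Eq. (8), histories with currents $n$ have $S\ge TI(n)-o(T)$. At $n=n(\lambda)$ the stationary solution attains this bound, which is Eq. (6). In class (E), where $\Lambda=\mathbb R^s$, these points fill the relative interior of the set on which $I$ is finite.

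It remains to check the examples. For $\sigma=a_2u^2$, the product $F\sigma'$ equals 4. For $\sigma=a_1u+a_2u^2$ with $a_1>0$, it equals $2r\ln[(r+1)/(r-1)]$ with $r=1+2a_2u/a_1$, which decreases.

### C. Comparison with earlier work

Expanding Eqs. (3) to first order in $\lambda$ gives $p=\sum_i\lambda_i\phi_i$ and $v=\bar u+v_1$. Here $\bar u$ is the mean profile and $\nabla^2v_1=-\frac12\sigma''(\bar u)\,p\,|\nabla\bar u|^2$. The current $n_j$ is $e^{\lambda_j\sigma'(0)/2}$ times the flux of $-\nabla v$ into $\Omega_j$. Therefore

$$
\frac{\partial n_j}{\partial\lambda_i}\Big|_{\lambda=0}=\tfrac12\sigma'(0)\,\bar n_i\,\delta_{ij}+\tfrac12\int\phi_i\phi_j\,\sigma''(\bar u)|\nabla\bar u|^2 ,
\tag{21}
$$

where $\bar n_i$ is the mean current. This is the covariance matrix of Ref. [3]. The sign rule of that paper is the infinitesimal form of Eq. (5) at $\lambda=0$.

Equation (5) shows that for $i\ne j$ the covariance $\partial_i\partial_j\mu_{\rm st}$ has the same sign at every $\lambda$ where it exists. The rule therefore survives conditioning on large deviations.

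It also compares probabilities directly. Let $I_{12}$, $I_1$ and $I_2$ be the Legendre transforms for two patches taken jointly and separately. For a gas covered by both Results 1 and 2,

$$
I_{12}(n_1,n_2)\ge I_1(n_1)+I_2(n_2)\qquad\text{if}\quad\tau(n_1-\bar n_1)(n_2-\bar n_2)\le0 .
\tag{22}
$$

Indeed, Eq. (5) gives $\mu(\lambda_1,\lambda_2)\le\mu(\lambda_1,0)+\mu(0,\lambda_2)$ when $\tau\lambda_1\lambda_2\le0$. Taking the supremum over the appropriate quadrant yields Eq. (22).

For the SSEP, the non-strict form of Eq. (5) is to be expected from the theorem of Borcea, Brändén and Liggett [14]. They proved that symmetric exclusion preserves a form of negative dependence that survives exponential tilting. Result 1 uses only the sign of $\sigma''$. For the KMP model, earlier support for additivity concerns a single current and includes simulations [15] and a local stability analysis [16]. Result 2 is global and holds for any number of currents.

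### D. Current into one of several patches: the KMP model

Take $D=1$ and $\sigma=2u^2$, so that $\lambda_c=1/\rho_0$ and $U=v/(1-pv)$. With one patch, the known solution [5,6,15] is

$$
\mu=\mathcal C\,\arcsin^2\sqrt{\lambda\rho_0},\qquad\mathcal C=\int|\nabla\phi_1|^2 .
$$

Its slope diverges at $\lambda_c$, so the tilts below $\lambda_c$ reach arbitrarily large currents.

*Proof of Result 3.* Put $A=\lambda_c-p$ and $B=1/v-\lambda_c$, so that $u=1/(A+B)$. The pair $(v,p)$ is a supersolution exactly when

$$
\nabla^2A\ge\frac{2|\nabla A|^2}{A+B},\qquad\nabla^2B\ge\frac{2|\nabla B|^2}{A+B}.
\tag{23}
$$

Let $s\ge2$. For each $\lambda_1<\lambda_c$, Appendix D constructs such a pair with $A+B\ge\theta/2$, where $\theta>0$ does not depend on $\lambda_1$. For small $\epsilon$, its boundary values of $v$ and $p$ are at least those of the $\epsilon$-problem of Sec. IV B.

Start the decreasing iteration of Lemma 2 from this pair, imposing the boundary values of the $\epsilon$-problem. Lemma 1(c) permits this. Since $U$ increases in both arguments, all iterates have $u\le2/\theta$, and so does the resulting solution $u_\epsilon$.

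Section IV B shows that any choice of these solutions has the optimal solution as a limit. The optimal density is therefore at most $2/\theta$, uniformly in $\lambda_1$. The coefficients of Eqs. (3) stay bounded, and Lemma 1(b) bounds the gradients and hence the currents. ∎

Set $\lambda_2=\dots=\lambda_s=0$, and let $n_c$ and $\mu_c$ be the finite limits of $n_1$ and $\mu$ as $\lambda_1\uparrow\lambda_c$. Since $\mu=\infty$ beyond $\lambda_c$,

$$
I_1(n)=\frac{n}{\rho_0}-\mu_c\qquad\text{for all }n\ge n_c .
\tag{24}
$$

A second absorber, however small, thus produces an exactly linear tail.

The following interpretation is not proved here. The histories of Appendix C carry a large current $n$ at a cost $n/\rho_0+O(n^{2/3})$ per unit time. The line (24) should therefore be realized by the critical steady state interrupted by short, intense bursts. A related mechanism is known for the zero-range process [17].

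## V. Optimal density and flux fields

Consider a gas covered by both Results 1 and 2, and let $\lambda^a\le\lambda^b$. The solutions $\hat z_\pm$ of Sec. IV A are then optimal at $\lambda^b$ and $\lambda^a$. By uniqueness, $z_b=\hat z_+\ge z_a$.

So $p$ and $\tau v$ are nondecreasing functions of every $\lambda_i$ at every point. For the KMP model and the inclusion process, $u=U(v,p)$ is then nondecreasing too. Favouring absorption at one patch raises the optimal density, or leaves it unchanged, throughout space.

The vorticity found in Ref. [3] for small fluctuations also has an exact form. From Eqs. (11) and (12),

$$
\nabla\times\mathbf J=\sigma'(u)\,e^G\,\nabla v\times\nabla p .
\tag{25}
$$

Where $\sigma'\ne0$, it vanishes exactly when $\nabla v$ and $\nabla p$ are parallel.

## VI. Discussion

We have extended the Gaussian law and the sign rule of Ref. [3] to large deviations. For classes (E) and (K) we have also removed the assumption of additivity. In these classes no time-dependent history improves on the stationary one within $\Lambda$, and there is no first-order dynamical transition there. For the KMP model, a singularity specific to multiple absorbers appears at the edge of $\Lambda$.

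Three limitations remain.

1. For convex mobilities outside class (K), Result 1 is proved for $\mu_{\rm st}$, but we have not proved $\mu=\mu_{\rm st}$.
2. Equation (24) is established for the Legendre transform, and hence as a lower bound on the action. We have not constructed histories that attain it for $n>n_c$.
3. All results concern the MFT problem (8), not its derivation from microscopic dynamics. This matters for the KMP process, whose large deviations in two or more dimensions include singular trajectories [18].

## Appendix A: The scalar equation

Consider

$$
\nabla^2w+a(\mathbf x,w)|\nabla w|^2=0,\qquad|a|\le m,
\tag{A1}
$$

with $a$ measurable in $\mathbf x$ and continuous in $w$. In applications we cut off the coefficients outside the relevant range of values, which is harmless by part (b) below. The methods are those of Refs. [19,20].

**Lemma 1.**

(a) Equation (A1) has a solution for any boundary values. So does a pair of such equations coupled through their coefficients.

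(b) A solution lies between its extreme boundary values, and $\|\nabla w\|_2$ is bounded in terms of these values and $m$. A sequence of solutions with a common $m$ and convergent boundary values has a subsequence that converges almost everywhere, with gradients converging in $L^2$.

(c) If $a$ is nonincreasing in $w$, a subsolution lies below a supersolution whenever their boundary values are so ordered.

*Proof of (b).* We use only $|\nabla^2w|\le m|\nabla w|^2$. Let $w_{\max}$ be the largest boundary value. Testing with $e^{2m(w-w_{\max})^+}-1$ gives $w\le w_{\max}$, and the lower bound is similar.

Let $w_0$ be a profile with the same boundary values as $w$, and put $g=w-w_0$. Testing with $\sinh(4mg)$ gives

$$
\int|\nabla g|^2\le\int|\sinh(4mg)|\,|\nabla w_0|^2-2\int\cosh(4mg)\,\nabla g\cdot\nabla w_0 .
\tag{A2}
$$

With $w_0$ fixed, this bounds $\|\nabla w\|_2$. A subsequence therefore converges weakly and almost everywhere. Now take for $w_0$ its limit, corrected by vanishing multiples of $1$ and the $\phi_i$ to match the boundary values. The right side of Eq. (A2) tends to zero, by dominated and weak convergence.

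*Proof of (a).* Replace $|\nabla w|^2$ by $\min(|\nabla w|^2,k)$ for $|\mathbf x|<k$ and by zero elsewhere. The nonlinearity is now bounded and has bounded support, so Schauder's theorem gives a bounded solution. The proof of (b) applies to these solutions and lets us take $k\to\infty$.

*Proof of (c).* Let $\underline w$ be the subsolution and $\overline w$ the supersolution. Put

$$
W=\overline w+\delta\psi(\overline w),\qquad\psi(t)=1-e^{-4m(t-\inf\overline w)} .
$$

For small $\delta$, the chain rule gives

$$
-\nabla^2W\ge\big[a(\mathbf x,\overline w)+c_\delta\big]|\nabla W|^2
$$

with a constant $c_\delta>0$. Where $d=\underline w-W$ is positive, we have $a(\mathbf x,\underline w)\le a(\mathbf x,\overline w)$. Hence

$$
-\nabla^2d\le m|\nabla d|^2+2m|\nabla d||\nabla W|-c_\delta|\nabla W|^2\le C|\nabla d|^2 .
$$

Testing with $e^{2Cd^+}-1$ gives $d\le0$. Finally let $\delta\to0$. ∎

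We also use the fact that bounded weak solutions of Eq. (A1) are $C^1$ in the interior [21]. The functions $e^{\pm mw}$ are subharmonic. A nonconstant solution therefore avoids its extreme values inside the gas, and it tends uniformly to its value at infinity.

## Appendix B: The terminal term

Suppose $H[u,P]\le H_*$ for all $u$, with $P$ as in Sec. IV B. We show that $\mu(\lambda)\le H_*$. Constants $C_0$ may depend on the initial density and on the radius $R$ below. No constant depends on $T$ or on the later history.

Let $\rho_1$ be the maximal density in class (E), and $3\rho_0$ in class (K). Put $u_1=u(\rho_1)$ and $N_{\rm tot}=\sum_iN_i$. Apply Eq. (9) to the function $\min(u,u_1)-u_0$, for which $V\ge0$. Using $-2\mathbf J\cdot\nabla u=|\mathbf J|^2+|\nabla u|^2-|\mathbf J+\nabla u|^2$, we get

$$
Q\equiv\iint_{u<u_1}\big(|\mathbf J|^2+|\nabla u|^2\big)\le2u_0N_{\rm tot}+CS+C_0 .
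\tag{B1}
$$

In class (E), finite action forces $\mathbf J=0$ almost everywhere on the set $u=u_1$.

Put $\psi=P(\mathbf x,u_0)$ and $\psi_R=(1-\zeta_R)\psi$. Then $\eta_R=\sup|\psi_R|+\|\nabla\psi_R\|_2$ tends to zero as $R\to\infty$.

In class (E) let $h(\rho)=\rho-\rho_0$. In class (K) let $h$ be smooth, with slope in $[0,1]$, equal to $\rho-\rho_0$ for $\rho\le2\rho_0$ and constant for $\rho\ge3\rho_0$. For large $|\mathbf x|$,

$$
\int_{\rho_0}^\rho P\,d\rho\ge\psi\,h(\rho).
$$

In class (E) this is an equality. In class (K), $P-\psi$ has the sign of $\rho-\rho_0$. For $\rho\ge2\rho_0$ it also exceeds a positive constant, and hence exceeds $|\psi|$ far from the body.

On bounded regions $\int_{\rho_0}^\rho P\,d\rho$ is bounded below. In class (E) the density is bounded, and in class (K) the function $P$ is bounded and is positive at large $\rho$. Thus for large $R$,

$$
V(T)\ge\int\psi_R\,h(\rho(T))-C_0 .
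$$

The continuity equation gives

$$
\frac d{dt}\int\psi_Rh=\int\mathbf J\cdot\big(h_\rho\nabla\psi_R+\psi_Rh_{\rho\rho}\nabla\rho\big).
$$

The integrand is supported where $u<u_1$, so $V(T)\ge-C\eta_R(T+Q)-C_0$. Inserting this and Eq. (B1) into Eq. (10), we find

$$
(\lambda-\eta_1\mathbf 1)\cdot N-(1+\eta_2)S\le T(H_*+\eta_3)+C_0,
$$

where $\mathbf 1=(1,\dots,1)$ and $\eta_1,\eta_2,\eta_3=O(\eta_R)$ do not depend on the initial density. Therefore

$$
\mu\Big(\frac{\lambda-\eta_1\mathbf 1}{1+\eta_2}\Big)\le\frac{H_*+\eta_3}{1+\eta_2}.
$$

This argument applies at every $\lambda\in\Lambda$, so $\mu$ is finite on a dense subset of $\Lambda$. Being convex, it is finite and continuous on $\Lambda$. Letting $R\to\infty$ proves the claim.

## Appendix C: Divergence beyond $\lambda_c$

Suppose $\lambda_i>\lambda_c$. Choose thin disjoint neighbourhoods $O_k$ of the patches. Let $w_k$ be harmonic in $O_k$, equal to 0 on $\Omega_k$ and to 1 on the part of $\partial O_k$ inside the gas, and reflecting on the wall. Let $c_k$ be the flux of $-\nabla w_k$ into $\Omega_k$.

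Extend $-\nabla w_k/c_k$ to a square-integrable, divergence-free field $\mathbf j_k$ with no flux through the wall. We take $\mathbf j_k$ to vanish in the other neighbourhoods and to equal $\nabla(4\pi|\mathbf x|)^{-1}$ for $|\mathbf x|>R_1$. Such an extension is obtained by solving a Neumann problem in the intermediate region.

For $n\gg L\gg u_0$, put $n_i=n$ and $n_k=c_kL$ for $k\ne i$. Take $\mathbf J=\sum_kn_k\mathbf j_k$ and

$$
u=\begin{cases}\min(n_kw_k/c_k,\,L)&\text{in }O_k,\\ \min\big(u_0+n_{\rm tot}/(4\pi|\mathbf x|),\,L\big)&\text{for }|\mathbf x|>R_1,\\ L&\text{elsewhere,}\end{cases}
$$

where $n_{\rm tot}=\sum_kn_k$. The action per unit time has three parts:

- Where $u<L$ inside $O_k$, we have $\mathbf J=-\nabla u$ and the cost is zero.
- Where $u=L$, the cost is at most $Cn^2/\sigma(L)$.
- In the remaining outer region $\mathbf J=\nabla u$, and the cost is $n_{\rm tot}\int_{u_0}^L2\,dw/\sigma\le n_{\rm tot}\lambda_c$.

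After a cutoff at infinity as in Sec. III,

$$
\mu\ge(\lambda_i-\lambda_c)n-CL-Cn^2/\sigma(L).
$$

Since $\lambda_c<\infty$, the ratio $\sigma(L)/L$ is unbounded. Take $n=\delta\,\sigma(L)$ with a small fixed $\delta$, and let $L\to\infty$ along a sequence on which this ratio diverges. The right side tends to infinity.

For the KMP model, the choice $L=n^{2/3}$ gives the cost quoted in Sec. IV D.

## Appendix D: A supersolution for the KMP model

Take $A=\theta\tan(\alpha/2)+\eta$ and $B=\theta\tan(\gamma/2)-\eta$, with constants $\theta,\eta>0$ and with $0\le\alpha,\gamma<\pi$. Inequalities (23) become

$$
\nabla^2\alpha\ge\cot\tfrac{\alpha+\gamma}2\,|\nabla\alpha|^2,\qquad\nabla^2\gamma\ge\cot\tfrac{\alpha+\gamma}2\,|\nabla\gamma|^2 .
\tag{D1}
$$

Introduce the harmonic profiles $\xi=1-\phi_1$ and $\Phi=\sum_i\phi_i$, both with values in $[0,1]$. They satisfy

$$
\xi+\Phi=1+\hat\phi,\qquad\hat\phi=\sum_{j\ge2}\phi_j .
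$$

Fix $\delta=1/50$. The set where $\xi$ or $\Phi$ lies in $[\delta,1-\delta]$ is compact and disjoint from the closure of $\Omega_1$. Here we use the continuity of the $\phi_i$ up to the boundary. By the maximum principle and Hopf's lemma, $\hat\phi\ge c_0>0$ on this set. This is the only step that needs $s\ge2$.

For small $\kappa>0$, define $\omega$ on $[0,1]$ by $\omega(0)=0$ and $\omega(1)=\pi-\kappa\delta$, with $\ddot\omega=\kappa$ on $[0,\delta]\cup[1-\delta,1]$ and $\ddot\omega=0$ in between. Then $0<\dot\omega<4$ and $\omega(t)\ge\pi t-2\kappa\delta$. Set $\alpha=\omega(\xi)$ and $\gamma=\omega(\Phi)$, so that

$$
\alpha+\gamma\ge\pi(1+\hat\phi)-4\kappa\delta .
$$

Since $\xi$ and $\Phi$ are harmonic, Eq. (D1) requires $\ddot\omega\ge\dot\omega^2\cot\frac{\alpha+\gamma}2$ at $t=\xi$ and at $t=\Phi$. There are two cases:

- If $t$ is in one of the end intervals, the right side is at most $16\tan(2\kappa\delta)\le48\kappa\delta<\kappa$.
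- If $t$ is in the middle interval, the cotangent is nonpositive once $4\kappa\delta\le\pi c_0$.

Thus Eq. (D1) holds. Moreover $\max(\alpha,\gamma)\ge\pi/3$, so $A+B\ge\theta/2$.

Finally, let $\Delta=\lambda_c-\max(0,\lambda_2,\dots,\lambda_s)$. Choose $\theta$ so that $\theta\tan[\omega(1)/2]\le\Delta/2$, which does not involve $\lambda_1$. Then choose $\eta<\min(\Delta/2,\lambda_c-\lambda_1)$.

The field $p=\lambda_c-A$ is at least $\lambda_i$ on each patch and is nonnegative at infinity. The field $v=1/(\lambda_c+B)$ is positive on the patches and exceeds $u_0$ at infinity. These are the boundary inequalities used in Sec. IV D.
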